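# Coopetition Without Trust

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competing firms can serve more consumers by pooling their data, but a firm that supplies false data may mislead its rivals and still decode the right answer for itself. We design a mediator under which such lies never pay. It works for any number of firms, any information structure, and markets that include random-utility demand and Bertrand and Cournot competition. It verifies no data and observes no sales. When the reports show that every firm is about to make the wrong offer, it sells the right one to a single firm chosen at random. Honest reporting is optimal ex post, no firm loses, and every consumer whom the pooled data identifies is served. With jointly complete information this attains the first best in the absence of an Amazon. Against an Amazon it secures half the market, and no mediator can guarantee more. Payments can be replaced by a quota when there are many consumers, and dropped when the firms' data are independent and individually weak.

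## 1 Introduction

Small firms facing a data-rich giant can narrow the gap by pooling what they know about consumers. The difficulty is that the firms who benefit from one's data are one's rivals. Gradwohl and Tennenholtz (2020), henceforth GT, showed how a mediator can resolve this tension. In their model each firm offers a consumer one good. The firms that offer the right good split the sale, possibly with an "Amazon" that is always right. GT find optimal sharing schemes for two firms.

These schemes assume that firms hand over their true data. GT acknowledge that this is restrictive, and defend it for mediators that already host the data and for liars who will eventually be exposed. Often neither defense applies. In federated learning, for instance, the raw data never leaves the firm. Can competitors share data that nobody can check?

An example shows the obstacle and previews our solution. There are 100 goods, numbered modulo 100, and two retailers facing an Amazon. Retailer $i$ observes a feature $x_i$ of the consumer. The features are independent and uniform, and the consumer wants good $x_1+x_2$. On her own, each retailer can only guess, and earns about $1/200$. If both learn the sum, each earns $1/3$, which is optimal with verifiable data.

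Now let the first retailer report $x_1+1$ and subtract 1 from the answer. She is still right, her rival is wrong, and she earns $1/2$. The reports have the same joint distribution as before, so no consistency check or payment rule deters this lie.

Three changes remove the incentive to lie.

1. *Tell only one retailer, chosen at random.* This is not yet enough. The other retailer still guesses, is sometimes right, and would then like the tip to be wrong.
2. *Ask each retailer what she plans to offer, and send a tip only if all plans are wrong according to the reports.* An honest tip now costs neither retailer a sale. But a retailer may raise a false alarm, either to obtain a tip or to lure her rival away from a correct offer.
3. *Charge the recipient the full value of a tip, and return the expected proceeds as lump sums.*

The third step works because the two uses of a false alarm exclude each other. Receiving a tip helps only a firm that would have been wrong, and luring a rival away helps only a firm that is right. Neither is worth more than the fee. Each retailer now earns about $1/4$, and no scheme does much better.

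### 1.1 Contribution

We show that this construction works for every information structure, every number of firms, and a broad class of markets. Many firms and other markets are the two directions that GT single out for future work, and we treat both without their truthfulness assumption.

- **A truthful mediator (Theorem 1).** Starting from any equilibrium without sharing, the mediator serves every consumer whom the pooled data identifies. It balances its budget in expectation and makes every firm strictly better off whenever it serves anyone new. Honesty is optimal for every realization of the rivals' data, even against deviations that combine lying with disobedience.
- **Removing money (Theorems 2 and 3).** With a stream of consumers, a quota on tips replaces the fee. Honesty is then an exact equilibrium for long-run average payoffs, and an equilibrium up to an exponentially small error over a finite horizon. With independent and individually weak data, one consumer suffices and the equilibrium is exact.
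- **The exact worst-case cost of lies (Theorem 4).** Under jointly complete information, lies cost nothing without an Amazon. With an Amazon, $n$ firms can always keep a fraction $(n+1)/(2n)$ of the welfare attainable with verifiable data, and this fraction is tight.

One case remains open: a single consumer, no transfers, and arbitrary data. Example 1 shows that serving everyone is then impossible. We do not know whether a constant fraction can always be served.

Section 2 gives the model. Sections 3 and 4 construct mediators with and without transfers, Section 5 measures the cost of lies, and Section 6 concludes. The appendix treats noisy predictions.

### 1.2 Related Literature

The closest work is GT. The idea of intervening only when every firm would be wrong is theirs. Their mediator for many firms without an Amazon then informs all firms, which invites the lie in our example.

That lie comes from the theory of non-cooperative computation. Shoham and Tennenholtz (2005) identify *reversible* functions, such as parity, as an obstacle to truthful computation by agents who value exclusivity; see also Halpern and Teague (2004). That literature asks that everyone learn the answer. We ask that someone learn it, and obtain a positive result for all functions. Brânzei, Orlandi and Yang (2018) study specific sharing problems in which competitors are rewarded with information.

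Dorner et al. (2023) induce honesty among competitors in mean estimation and strongly convex optimization, against specified classes of attacks, by penalizing reports that stray from the others. Like peer prediction (Miller, Resnick and Zeckhauser, 2005) and the mechanisms of Crémer and McLean (1988), this relies on a lie being statistically visible. Our mediator does not. Colin-Mourre, Garrido-Lucero and Loiseau (2026) give a Pareto-optimal sharing contract that is strategyproof against under-declaring the size of a dataset. We allow arbitrary fabrication.

Our solution concept is communication equilibrium (Myerson, 1982; Forges, 1986). For oligopoly it has been studied by Goltsman and Pavlov (2014) and by Dai and Merotto (2026). The latter show that in some linear-quadratic games no informative communication is possible, even with transfers.

Finally, exclusive sales of data arise for revenue reasons in Montes, Sand-Zantman and Valletti (2019), whereas here exclusivity serves truthfulness. Replacing money by a quota over many decisions is an idea of Radner (1981) and of Jackson and Sonnenschein (2007).

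## 2 Model and Preliminaries

**Consumers and data.** A consumer has a type $\omega$, drawn from a finite set $\Omega$ according to a common prior with full support. He wants one good $g_\omega$ from a finite set $G$. There are $n\ge2$ firms. Firm $i$ has a partition $\Pi_i$ of $\Omega$ and observes the cell $P_i(\omega)$ containing $\omega$.

The *segment* $S(\omega)=\bigcap_iP_i(\omega)$ is what the firms know together. Call $\omega$ *identified* if all types in $S(\omega)$ want the same good. Under *jointly complete information*, GT's baseline, all segments are singletons and every consumer is identified. We assume this only where we say so.

**Markets.** The firms simultaneously offer one good each. Let $C$ be the set of firms that offer $g_\omega$. The consumer is *served* if $C\neq\emptyset$. A firm $i\in C$ earns revenue $r_i(C)\ge0$, and the other firms earn nothing. Write $u_i(a;\omega)$ for firm $i$'s revenue under offers $a$, and $m_i=r_i(\{i\})>0$ for her revenue when she alone is right.

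The Amazon is not counted among the $n$ firms and enters only through $r$. GT's two markets are
$$r_i(C)=\frac1{|C|}\quad\text{(no Amazon)},\qquad r_i(C)=\frac1{|C|+1}\quad\text{(with an Amazon)}.$$
The functions $r_i$ do not depend on $\omega$. GT arrange this by reweighting the prior, but once transfers are present it is a real assumption.

**Definition 1.** A market is *regular* if, whenever $i\in C$:

- **(R1)** $r_i(C')\le r_i(C)$ for all $C'\supseteq C$;
- **(R2)** $\sum_{j\in C\setminus\{i\}}\big(r_i(C\setminus\{j\})-r_i(C)\big)\le m_i$.

**Lemma 1.** *The following markets are regular.*

*(a) Markets with $r_i(C)=r(|C|)$ for a nonnegative, nonincreasing, convex $r$. These include GT's two markets, Bertrand competition ($r(k)=\mathbf 1\{k=1\}$), and linear Cournot competition ($r(k)=(k+1)^{-2}$).*

*(b) Random-utility markets. Here the consumer has a random ranking, independent of $\omega$, of the firms and of outside options such as an Amazon. He picks the best among $C$ and the outside options, and firm $i$ earns a fixed margin $p_i$ if picked.*

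**Proof.** (R1) is immediate in both cases. In (a), with $k=|C|\geq 2$, convexity gives $(k-1)(r(k-1)-r(k))\le r(1)-r(k)\le r(1)$.

In (b), $r_i(C\setminus\{j\})-r_i(C)$ equals $p_i$ times the probability that $j$ is the only available option ranked above $i$. These events are disjoint across $j$. Each implies that no outside option is ranked above $i$, which has probability $m_i/p_i$. ∎

All markets below are regular.

**Base values.** Fix any Bayesian Nash equilibrium (BNE) $s$, possibly mixed, of the game without a mediator. Let $v_i$ be firm $i$'s expected revenue under $s$, and let $v_i(V)$ be her expected revenue given that her cell is $V$. Let
$$w=\Pr[\text{the consumer is identified but is not served under }s].$$

**Mediators.** Firms first decide whether to opt in. If any firm declines, all play $s$. Otherwise they observe their cells, exchange private messages with the mediator, and make their offers.

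The mediator may make transfers that depend on the messages. It observes nothing else: not the consumer's type, the firms' data, their offers, or their sales. Firms may send any message and make any offer. A firm's payoff is her revenue plus her net transfer.

A mediator prescribes a strategy for each firm. It is:

- *incentive compatible* (IC) if these strategies form a BNE;
- *individually rational* (IR) if they give each firm $i$ an expected payoff of at least $v_i$;
- *budget balanced* if the expected transfers sum to zero under them.

Its *welfare* $W$ is the firms' total expected revenue.

## 3 Coopetition With Transfers

### 3.1 How much can a lie gain?

All our mediators have the same form. Each firm submits a *report* $(V_i,a_i)$, consisting of a cell $V_i\in\Pi_i$ and a planned offer $a_i\in G$. A profile of reports is *flagged* if the following three conditions hold:

- $S=\bigcap_iV_i$ is nonempty;
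- all types in $S$ want the same good $g(S)$;
- $a_i\ne g(S)$ for every $i$.

**Definition 2.** A *tipping mediator* is given by a function $\tau$ from report profiles to $[0,1]$ that vanishes on profiles that are not flagged. With probability $\tau$, it picks one firm uniformly at random and privately sends her the *tip* $g(S)$. Firms that are not tipped receive no message.

Given her cell, a pure strategy for a firm is a *plan*. It consists of a report, a *fallback* offer to make if she is not tipped, and an offer to make after each possible tip. The fallback need not equal the planned offer she reports.

The *honest plan with offer $b$* reports the true cell together with $b$, has fallback $b$, and follows every tip. *Honest play* means that each firm draws $b$ from $s_i$ and uses this plan. Under honest play the reports are flagged with probability $w$.

The next lemma drives all our positive results. It says that no lie makes a tip worth more to a firm than it is worth when she is honest.

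**Lemma 2.** *Fix a tipping mediator, a consumer type $\omega$, and a firm $i$. Suppose the other firms use honest plans with offers $a_{-i}$. Let firm $i$ use any plan with fallback $b$, and let $\tau$ be the tip probability at the resulting reports. Then her expected revenue is at most*
$$u_i(b,a_{-i};\omega)+\tau\,\frac{m_i}{n},$$
*with equality if her plan is honest.*

**Proof.** If no tip is sent, firm $i$ earns $u=u_i(b,a_{-i};\omega)$. So assume $\tau>0$. Let $\Delta_j$ be the change in her revenue when the tip goes to firm $j$. Her expected revenue is $u+\frac\tau n\sum_j\Delta_j$, so we must show that $\sum_j\Delta_j\le m_i$. Let $D=\{j\ne i:a_j=g_\omega\}$.

*Case 1: $b\ne g_\omega$.* Then $u=0$. If a rival is tipped, firm $i$ still offers $b$ and earns nothing, so $\Delta_j=0$ for $j\ne i$. If she is tipped herself, she earns at most $r_i(D\cup\{i\})$, which is at most $m_i$ by (R1).

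*Case 2: $b=g_\omega$.* Then $u=r_i(C)$, where $C=D\cup\{i\}$.

- A tip to firm $i$ leaves her rivals' offers unchanged, so $\Delta_i\le0$.
- A tipped rival $j\notin D$ either stays wrong or joins $C$, so $\Delta_j\le0$ by (R1).
- A tipped rival $j\in D$ either stays right or leaves $C$, so $\Delta_j\le r_i(C\setminus\{j\})-r_i(C)$ by (R1).

The sum is at most $m_i$ by (R2).

Finally, suppose the plan is honest. Since $\tau>0$, the reports are flagged, and $S=S(\omega)$. Hence the tip is $g_\omega$, while $b\neq g_\omega$ and $D=\emptyset$. We are in Case 1, and $\Delta_i=m_i$. ∎

### 3.2 A truthful mediator

By Lemma 2, a firm can profit from lying only by making tips more frequent. We cancel this gain with a fee.

> **Mediator 1 (fees)**
> 1. Pay each firm $i$ the lump sum $wm_i/n$.
> 2. Collect the reports.
> 3. If they are flagged, pick a firm $j$ uniformly at random, send her $g(S)$, and charge her $m_j$.

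**Theorem 1.** *For every number of firms, information structure, regular market, and base equilibrium $s$, Mediator 1 has the following properties.*

*(a) It is truthful ex post. Fix $\omega$, and let firm $i$'s rivals use honest plans with arbitrary offers $a_{-i}$. Then the honest plan with offer $b$ gives firm $i$ an expected payoff of exactly $u_i(b,a_{-i};\omega)+wm_i/n$, and no plan with fallback $b$ gives her more.*

*(b) With honest play it is IC, IR, and budget balanced. Firm $i$ with cell $V$ obtains $v_i(V)+wm_i/n$.*

*(c) Under honest play, every identified consumer is served.*

**Proof.** (a) Mediator 1 is a tipping mediator, and firm $i$'s expected fee is $\tau m_i/n$. Subtract this from the bound of Lemma 2 and add the lump sum.

(b) Fix a cell $V$ and let the rivals play honestly. By (a), a plan with fallback $b$ yields at most
$$\mathbb E\big[u_i(b,a_{-i};\omega)\mid P_i(\omega)=V\big]+wm_i/n.$$
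This is at most $v_i(V)+wm_i/n$, because $s$ is a BNE. Honest play attains this bound, so the mediator is IC and IR. Under honest play the expected fees are $\sum_jwm_j/n$, which equals the sum of the lump sums.

(c) If some firm plans to offer an identified consumer the good he wants, then no tip is sent and she serves him. Otherwise the reports are flagged, and the tipped firm serves him. ∎

The prior and the equilibrium $s$ enter only through the lump sums, which do not affect incentives. To run steps 2 and 3, the mediator needs only the numbers $m_i$ and the map from pooled data to goods.

## 4 Coopetition Without Transfers

The fee has one purpose, which is to remove the gain from making tips more frequent. We now give two ways to do this without money.

### 4.1 Many consumers

Suppose consumers $c=1,2,\ldots$ arrive in sequence with independent types, and the game of Section 2 is played for each. Between rounds, firms may observe anything about the past, or nothing. In particular, we do not assume that a lie is ever discovered. Honest play now means honest play in every round, with fresh randomness.

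> **Mediator 2 (quota)**, with integer budgets $0\le K_1\le K_2\le\cdots$
> 1. In round $c$, collect the reports.
> 2. If they are flagged and fewer than $K_c$ tips have been sent so far, send $g(S)$ to a uniformly random firm.

**Theorem 2.** *Fix any number of firms, information structure, regular market, and base equilibrium.*

*(a) Let $K_c=\lfloor wc\rfloor$, and let firm $i$'s rivals play honestly. For every $N$, no strategy earns firm $i$ more than $N(v_i+wm_i/n)$ in expectation over the first $N$ rounds. Honest play comes within $(1+\sqrt N)\,m_i/n$ of this bound, and in expectation leaves at most $1+\sqrt N$ identified consumers unserved. Hence honest play is an exact equilibrium for long-run average payoffs, with the payoffs of Theorem 1.*

*(b) Let there be $N$ consumers, let $0<\eta<w$, and let $K_c=\lceil(w-\eta)N\rceil$ for all $c$. Then no deviation from honest play gains firm $i$ more than $Ne^{-2\eta^2N}m_i/n$ in total. The expected fraction of consumers who are identified but unserved is at most $\eta+e^{-2\eta^2N}$.*

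*In both cases honest play gives firm $i$ at least $v_i$ per round in expectation.*

**Proof.** Let $T_c$ be the number of tips sent in the first $c$ rounds. Fix any strategy of firm $i$, with her rivals playing honestly.

Condition on everything that happened before round $c$, and on firm $i$'s private randomness. In round $c$ she then faces a tipping mediator, and her plan is a function of her current cell. The current type and her rivals' planned offers are independent of what we conditioned on. Her fallback therefore earns at most $v_i$ in expectation against those offers. Applying Lemma 2 and summing over rounds, her total expected revenue is at most
$$Nv_i+\frac{m_i}n\,\mathbb E[T_N]\;\le\;Nv_i+\frac{m_i}nK_N.\tag{1}$$
Under honest play, her total expected revenue equals the left side of (1). This proves the last claim of the theorem.

It remains to bound $\mathbb E[T_N]$ from below under honest play. The flag indicators $X_c$ are then independent with mean $w$, and $T_c=\min\{T_{c-1}+X_c,\,K_c\}$. The expected number of identified consumers left unserved is $wN-\mathbb E[T_N]$.

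(a) Set $K_0=0$. By induction,
$$T_N=\min_{0\le k\le N}\Big(K_k+\sum_{c=k+1}^NX_c\Big).$$
Since $K_k\ge wk-1$,
$$wN-T_N\le1+\max_{0\le k\le N}\sum_{c=k+1}^N(w-X_c).$$
Read backward from $N$, these partial sums form a martingale. By Doob's $L^2$ inequality, their expected maximum is at most $2\sqrt{Nw(1-w)}\le\sqrt N$. Thus $\mathbb E[T_N]\ge wN-1-\sqrt N$. Together with (1) and $K_N\le wN$, this proves (a).

(b) Here $T_N=\min\{K_N,\sum_cX_c\}$. By Hoeffding's inequality,
$$K_N-\mathbb E[T_N]\le N\Pr\Big[\sum_cX_c<(w-\eta)N\Big]\le Ne^{-2\eta^2N}.$$
Together with (1) and $wN-K_N\le\eta N$, this proves (b). ∎

### 4.2 One consumer

We return to a single consumer, so that the model is that of GT except that firms may lie. Say that the data are *independent* if $P_1(\omega),\ldots,P_n(\omega)$ are independent random variables. Our example shows that independence leaves no way to check one report against another. It does, however, let the mediator make a tip equally likely after every report.

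Let $R_i$ be firm $i$'s report under honest play, and define
$$\alpha=\max_i\;\max_{\rho:\,\Pr[R_i=\rho]>0}\Pr[\text{the reports are not flagged}\mid R_i=\rho].$$
Under jointly complete information, $\alpha$ is the largest probability that any firm ever assigns to the consumer being served under $s$. It is small when the data are of little use until pooled. In the introductory example, with uniformly random guesses, $\alpha\le2/100$.

**Theorem 3.** *Suppose the data are independent, and that*
$$\lambda=1-\min\{(n+1)\alpha,\;61\sqrt\alpha\}$$
*is positive. Then there is an IC and IR mediator for a single consumer that uses no transfers. It gives firm $i$ with cell $V$ the payoff $v_i(V)+\lambda m_i/n$, and it raises the probability that the consumer is served by $\lambda$.*

The first term in the minimum is the useful one for few firms. The second shows that almost all consumers can be served when $\alpha$ is small, however many firms there are. The proof rests on the following lemma.

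**Lemma 3.** *Let $R_1,\ldots,R_n$ be independent random variables, each restricted to its finite support. Let $F$ be a set of profiles with $\Pr[R\notin F\mid R_i=\rho]\le\alpha$ for all $i$ and $\rho$. If $\lambda$ above is positive, then there is a function $\tau$ with values in $[0,1]$, vanishing outside $F$, such that $\mathbb E[\tau(R)\mid R_i=\rho]=\lambda$ for all $i$ and $\rho$.*

**Proof.** As $\tau$ ranges over the $[0,1]$-valued functions that vanish outside $F$, the vectors $\big(\mathbb E[\tau(R)\mathbf 1\{R_i=\rho\}]\big)_{i,\rho}$ form a compact convex set. Suppose that $(\lambda\Pr[R_i=\rho])_{i,\rho}$ is not in this set. By the separating hyperplane theorem, there is then a sum $Z=\sum_if_i(R_i)$ with
$$\lambda\,\mathbb E[Z]>\max_\tau\mathbb E[\tau Z]=\mathbb E\big[Z^+\mathbf 1\{R\in F\}\big].$$
In particular, $\mu=\mathbb E[Z]>0$. Let $B$ be the event $R\notin F$. We will show that
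$$\mathbb E[Z^+\mathbf 1_B]\le(1-\lambda)\,\mathbb E[Z^+].\tag{2}$$
This gives $\mathbb E[Z^+\mathbf 1\{R\in F\}]\ge\lambda\mathbb E[Z^+]\ge\lambda\mu$, a contradiction.

Write $Z=\mu+Y$, where $Y=\sum_iY_i$ and $Y_i=f_i(R_i)-\mathbb E[f_i(R_i)]$. Both $\mu$ and $\mathbb E[Y^+]$ are at most $\mathbb E[Z^+]$. The hypothesis gives $\Pr[B]\le\alpha$, and more generally
$$\mathbb E[h(R_i)\mathbf 1_B]\le\alpha\,\mathbb E[h(R_i)]\quad\text{for all }h\ge0.\tag{3}$$

*The bound $(n+1)\alpha$.* Since $Y_i=\mathbb E[Y\mid R_i]$, Jensen's inequality gives $\mathbb E[Y_i^+]\le\mathbb E[Y^+]$. Now $Z^+\le\mu+\sum_iY_i^+$, so (3) yields $\mathbb E[Z^+\mathbf 1_B]\le(n+1)\alpha\,\mathbb E[Z^+]$.

*The bound $61\sqrt\alpha$.* We split each $Y_i$ into a small and a large part, as in Johnson and Schechtman (1989). Let $Q=(\sum_iY_i^2)^{1/2}$ and $q=\mathbb E[Q]$. If $q=0$ then $Z=\mu$ and the bound is immediate, so assume $q>0$.

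We use two standard inequalities, in which the $\varepsilon_i$ are independent uniform signs:

- $\mathbb E|\sum_i\varepsilon_iy_i|\ge(\frac12\sum_iy_i^2)^{1/2}$ for real numbers $y_i$ (Szarek, 1976);
- $\mathbb E|\sum_i\varepsilon_iY_i|\le2\,\mathbb E|\sum_iY_i|$ for independent mean-zero $Y_i$ (Ledoux and Talagrand, 1991, Lemma 6.3).

Together they give
$$q\le3\,\mathbb E|Y|=6\,\mathbb E[Y^+]\le6\,\mathbb E[Z^+].$$
Set $L=4q$, so that $\Pr[Q>L]\le1/4$. Let $Y_i'=Y_i\mathbf 1\{|Y_i|\le L\}$ and $Y_i''=Y_i-Y_i'$.

For the large parts, let $A_i$ be the event that $i$ is the only index with $|Y_i|>L$. These events are disjoint, and $Q\ge|Y_i''|$. With probability at least $3/4$ no index is large, so independence gives
$$q\ge\sum_i\mathbb E\big[|Y_i''|\mathbf 1_{A_i}\big]\ge\frac34\sum_i\mathbb E|Y_i''|.$$

For the small parts, let $U=\sum_i(Y_i')^2$ and $\sigma^2=\mathbb E[U]$. Then $\operatorname{Var}U\le L^2\sigma^2$. Also $\Pr[U\le L^2]\ge3/4$, because $U\le Q^2$. If $\sigma^2>3L^2$, then Chebyshev's inequality would give
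$$\Pr[U\le L^2]\le\frac{L^2\sigma^2}{(\sigma^2-L^2)^2}<\frac34.$$
Hence $\sigma\le\sqrt3L<7q$.

Let $Y'=\sum_iY_i'$. Its variance is at most $\sigma^2$, and $|\mathbb E[Y']|\le\sum_i\mathbb E|Y_i''|\le4q/3$. Moreover,
$$|Y|\le|Y'-\mathbb E[Y']|+|\mathbb E[Y']|+\sum_i|Y_i''|.$$
Applying Cauchy–Schwarz to the first term and (3) to the others, we get
$$\mathbb E\big[|Y|\mathbf 1_B\big]\le7q\sqrt\alpha+\tfrac83q\alpha\le10q\sqrt\alpha.$$
Therefore $\mathbb E[Z^+\mathbf 1_B]\le\alpha\mu+10q\sqrt\alpha\le61\sqrt\alpha\,\mathbb E[Z^+]$. The two bounds together prove (2). ∎

**Proof of Theorem 3.** The honest reports are independent. Apply Lemma 3, with $F$ the set of flagged profiles in their support. Extend $\tau$ by zero to all other profiles, and use the resulting tipping mediator.

A firm's cell is independent of her rivals' reports. So whatever her cell, every report in the support of $R_i$ leads to a tip with probability $\lambda$, and every other report leads to none. By Lemma 2, each plan earns her at most $v_i(V)+\lambda m_i/n$, and honest play earns exactly this. Under honest play a tip is sent with probability $\lambda$, and each tip serves a consumer who would otherwise be unserved. ∎

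Without transfers or repetition, serving every identified consumer can be impossible.

**Example 1.** Take two firms and either of GT's markets, so that $r(1)/2\le r(2)<r(1)$. The firms observe independent bits $x$ and $y$, each equal to 1 with probability $p\in(0,1/3)$. The goods are $0$ and $1$, and the consumer wants good $xy$.

Fix a mediator without transfers and a BNE. Let $\beta(x,y)$ be the probability that firm 1 offers good 1. A firm whose bit is 0 always offers good 0, so $\beta(0,\cdot)=0$.

Firm 2 with bit 0 can communicate as if her bit were 1 and still offer good 0. For this to be unprofitable we need $\beta(1,0)\ge\beta(1,1)$.

Firm 1 with bit 1 can always offer good 0. For this to be unprofitable we need
$$(1-p)\,r(2)\,\beta(1,0)\le p\,r(1)\,\beta(1,1).$$
Since $(1-p)r(2)>p\,r(1)$, the two inequalities force $\beta(1,1)=0$. The same holds for firm 2, so the consumer of type $(1,1)$ is never served.

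## 5 What Do Lies Cost With and Without an Amazon?

We now specialize to GT's two markets. Even with verifiable data, welfare is at most 1 without an Amazon and at most $n/(n+1)$ with one.

**Theorem 4.** *Assume jointly complete information.*

*(a) Without an Amazon, Mediator 1 has welfare 1.*

*(b) With an Amazon, Mediator 1 has welfare $\sum_iv_i+w/2\ge1/2$. This is at least $(n+1)/(2n)$ times the welfare attainable with verifiable data.*

*(c) Part (b) is tight. For every $n\ge2$ and $\ell\ge n$, there is a jointly complete information structure with $\ell$ goods in which full sharing of verifiable data is IR and has welfare $n/(n+1)$. In this structure, every BNE of every mediator, with arbitrary transfers, satisfies*
$$W\le\frac12+\frac{n(n-1)}{2\ell}\qquad\text{and}\qquad\Pr\big[|C|\ge2\big]\le\frac{3n(n-1)}{2\ell}.$$

**Proof.** By Theorem 1 every consumer is served. A served consumer yields total revenue 1 without an Amazon and at least $1/2$ with one. In the latter market each tip adds exactly $1/2$. This proves (a) and (b).

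For (c), let firm $i$ observe $x_i$, where $x_1,\ldots,x_n$ are independent and uniform in $\mathbb Z_\ell$. Let the consumer want good $\sum_ix_i$. Without sharing, each firm is right with probability $1/\ell$, so $v_i\le1/(2\ell)\le1/(n+1)$. Full sharing gives each firm $1/(n+1)$ and is therefore IR.

Fix a mediator and a BNE, and let $p_i=\Pr[i\in C]$. Consider the following deviation by firm $i$. She draws $d$ uniformly from $\mathbb Z_\ell$ and behaves as if her feature were $x_i+d$. At the end, instead of the offer $a_i$ that this behavior prescribes, she offers $a_i-d$.

The profile $x'=(x_i+d,x_{-i})$ is uniform and independent of $d$. Hence $x'$, the messages, the transfers, and the prescribed offers $a$ have the equilibrium joint distribution, and are jointly independent of $d$. In particular, her expected transfer is unchanged.

The consumer wants good $\sum_jx'_j-d$. So firm $i$ is right exactly when $a_i=\sum_jx'_j$, which has probability $p_i$. Given $x'$ and $a$, the wanted good is uniform, so each rival is right with probability $1/\ell$. With probability at least $p_i-(n-1)/\ell$, therefore, firm $i$ is the only one of the $n$ firms that is right, and she then earns $1/2$.

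The deviation is not profitable, so her equilibrium revenue is at least $p_i/2-(n-1)/(2\ell)$. Summing over $i$ and using $W=\mathbb E[|C|/(|C|+1)]$, we obtain
$$\mathbb E\left[\frac{|C|}2-\frac{|C|}{|C|+1}\right]\le\frac{n(n-1)}{2\ell}.$$

Let $\phi(k)=k/2-k/(k+1)$. For all integers $k\ge0$ we have $k/(k+1)\le1/2+\phi(k)$, since this is equivalent to $4k\le(k+1)^2$. This gives the bound on $W$. Also $\phi(0)=\phi(1)=0$, and $\phi(k)\ge1/3$ for $k\ge2$. This gives the bound on $\Pr[|C|\ge2]$. ∎

Exclusive tips are therefore forced in the worst case. With verifiable data, an Amazon gives the small firms a reason to inform several of their number about the same consumer, since together they then capture more of the sale. In the structure above, unverifiable data takes this option away: as $\ell$ grows, no mediator can let two firms be right at once.

## 6 Conclusion

Competitors need not trust each other's data in order to benefit from it. A tip that goes to one random firm, and only when all would otherwise fail, is worth at least as much to an honest firm as to a liar. What remains is to stop firms from generating extra tips. A fee or a quota does this for every information structure.

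Our guarantees have limits. Honesty is a best response but need not be the only one, and we make no claim about other equilibria or about coalitions. Mediator 1 balances its budget only in expectation.

Two questions remain open. The first is whether an exactly truthful mediator can always serve a constant fraction of consumers under jointly complete information, with one consumer and no transfers. The second is whether exact truthfulness extends to noisy pooled predictions and to privately known sale values. The appendix gives an approximate answer for noise.

## Appendix: Extension to Noisy Predictions

Mediator 1 acts only when the pooled data is conclusive. It can also act on confident predictions, at a proportional cost in incentives.

Fix $\nu\in[0,1/2)$. Call a segment $S$ *$\nu$-identified* if some good $g(S)$ has probability at least $1-\nu$ given $S$. Flag a report profile if its cells intersect in a $\nu$-identified segment $S$ and no planned offer equals $g(S)$. Let $w_\nu$ be the probability of a flag under honest play, and run Mediator 1 with these flags and with $w_\nu$ in place of $w$.

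**Theorem 5.** *Under honest play this mediator is budget balanced, and on every $\nu$-identified segment some firm offers $g(S)$. Firm $i$'s expected payoff is at least $v_i+(1-2\nu)w_\nu m_i/n$. Whatever her cell, she gains at most $2\nu m_i/n$ by deviating.*

**Proof.** The first two claims follow as in Theorem 1. The upper bound in Lemma 2 does not use the correctness of the tip. So firm $i$ with cell $V$ obtains at most $v_i(V)+w_\nu m_i/n$ from any plan.

Now let all firms be honest, and condition on a flagged report profile with segment $S$. The planned offers are independent of $\omega$ given $S$. So with probability at least $1-\nu$ the tip is right, and then $\sum_j\Delta_j=m_i$, in the notation of Lemma 2.

Otherwise the tip is wrong. A tip to a rival then cannot hurt firm $i$, by (R1), and a tip to her costs her at most $m_i$ in revenue. So in this case $\sum_j\Delta_j\ge-m_i$.

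Each flag therefore raises her expected revenue by at least $(1-2\nu)m_i/n$, against an expected fee of $m_i/n$. Her honest payoff given $V$ is at least
$$v_i(V)+\frac{w_\nu m_i}{n}-\frac{2\nu m_i}{n}\Pr[\text{flag}\mid V].$$
Comparing this with the upper bound limits her gain from deviating to $2\nu m_i/n$. Averaging over $V$ gives the bound on her expected payoff. ∎
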